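\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{slashed}
\usepackage[colorlinks]{hyperref}

\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rG}{\mathrm{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
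\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Harmonic spinors on nilmanifolds and the Hopf bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nilpotent Lie algebra of dimension at most $7$ has a metric with a
non-zero invariant harmonic spinor if and only if it is not a central extension of
the $3$-dimensional Heisenberg algebra. This gives a short proof of the
classification of Bazzoni, Mart\'{\i}n-Merch\'an and Mu\~noz in dimensions $4$, $5$
and $6$, corrects it for one algebra, and extends it to dimension $7$. The proof
uses neither lists of Lie algebras nor explicit spin matrices. As an application,
we obtain balanced $\Spin(7)$ structures on products of nilmanifolds and tori.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1974 Nigel Hitchin showed that the existence of harmonic spinors on a compact
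spin manifold depends on the metric, and that the topology of a family of Dirac
operators can force some member of the family to have a kernel, see \cite{Hitchin}.
In low dimensions, harmonic spinors of constant length have a further meaning.
In dimension $8$ the positive ones define balanced $\Spin(7)$ structures
\cite{Ivanov,MM}; in dimensions $5$, $6$ and $7$ they define the $\SU(2)$, $\SU(3)$
and $\rG_2$ structures that Bazzoni, Mart\'{\i}n-Merch\'an and Mu\~noz \cite{BMM}
call \emph{spin-harmonic}.

Invariant spinors have constant length, so nilmanifolds are a natural place to look
for such structures. The nilpotent Lie algebras of dimension $4$, $5$ and $6$ which
carry them were studied in \cite[Theorems 6.1, 6.5, 6.10 and Subsection 6.3.2]{BMM};
our references follow the arXiv version of that paper. The method there is to run
through the list of algebras, put the metrics in normal form, and solve a polynomial
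equation in the structure constants. For the $24$ non-decomposable algebras of
dimension $6$, the outcome is a table of metrics for which the determinant of an
$8\times 8$ matrix has to be checked to vanish. More recently, Gil-Garc\'{\i}a and
Russo \cite{GR} treated all Lie groups of dimension $3$, in Riemannian and
Lorentzian signature.

The goal of this paper is to replace the case-by-case analysis with a uniform
argument. In Salamon's notation, which lists $de^1,de^2,\dots$, set
\[
\rL_3=(0,0,12),\qquad \rL_4=(0,0,12,13),\qquad \rL_{5,5}=(0,0,12,13,23),
\]
and let $\rA_k$ be the abelian algebra of dimension $k\geq 0$. We show in Theorem
\ref{main} that the only nilpotent Lie algebras of dimension at most $7$ on which no
metric has invariant harmonic spinors are
\begin{equation}\label{list}
\rL_3\oplus\rA_k,\qquad \rL_4\oplus\rA_k,\qquad \rL_{5,5}\oplus\rA_k .
\end{equation}
Up to dimension $6$ this is the result of \cite{BMM}, with one exception:
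$\rL_{5,5}\oplus\rA_1$ is stated there to admit harmonic spinors, and it does not.
Remark \ref{correction} locates the discrepancy. In dimension $7$, where there are
infinitely many nilpotent Lie algebras, \cite{BMM} considers only decomposable ones.

The idea is the following. On invariant spinors, the Dirac operator is a multiple of
the Clifford product with the $3$-form
\[
H=\sum_{i=1}^n e^i\wedge de^i .
\]
The algebras \eqref{list} are the central extensions of $\rL_3$. For them, one
monomial of $H$ anticommutes with all the others, and so $H$ is invertible. For the
remaining algebras we ask whether some exact $2$-form has rank at least $4$. If so,
there is a family of metrics, parametrized by an open $3$-ball, along which the
algebra contracts to the $5$-dimensional Heisenberg algebra, plus an abelian factor,
at the boundary. On the boundary sphere the positive eigenspaces of $H$ form the sum
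of a Hopf bundle and a trivial bundle. This bundle does not extend over the ball, so
$H$ has a kernel at an interior point. If not, elementary linear algebra gives a
metric for which $H$ is a sum of commuting monomials with coefficients of our choice.
Notice that the topological step proves existence without exhibiting the metric,
whereas \cite{BMM} writes metrics down.

Several ingredients are known. The formula for the Dirac operator is
\cite[Corollary 5.3]{BMM}, see also \cite{GR}; its form on algebras with an abelian
ideal of codimension $1$ is exploited in \cite{MM,GR}. The contraction adapts that
of a contact Lie algebra to the Heisenberg algebra \cite[Proposition 7]{Goze}. The
Lie algebras whose exact $2$-forms have rank at most $2$ were determined by Arnal,
Cahen and Ludwig \cite{ACL}, see also \cite{BC,GozeRemm}. Detecting a degenerate
matrix by means of an eigenbundle over a sphere is a classical device
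\cite{Lax,Simon,FRS}, and a finite-dimensional relative of Hitchin's argument. What
we add is their combination, together with the obstruction for central extensions.
We prove the versions that we need, so the proof of Theorem \ref{main} depends on
none of these papers.

Section \ref{sec:prelim} contains four lemmas on Clifford modules and $2$-forms.
In Section \ref{sec:dirac} we derive the formula for the Dirac operator.
In Section \ref{sec:nil} we prove the theorem, compare it with \cite{BMM}, and
apply it to $\Spin(7)$ structures.

\section{Preliminaries}\label{sec:prelim}

\subsection{Action of 3-forms on spinors}

Let $\Cl_n$ be the real Clifford algebra, with relations
$e_ie_j+e_je_i=-2\delta_{ij}$. Fix an irreducible real module $W$, with a scalar
product for which the $e_i$ are skew-symmetric. For $n=5,6,7$ one has
$\dim_\RR W=8$, see \cite[Chapter I]{LM}. For distinct indices, the form
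$e^{i_1\dots i_k}=e^{i_1}\wedge\dots\wedge e^{i_k}$ acts on $W$ as
$e_{i_1}\cdots e_{i_k}$. The module $W$ is unique up to isomorphism and the change
$e_i\mapsto -e_i$. Hence whether a $3$-form has a kernel depends neither on $W$ nor
on the orthonormal basis, and we need not keep track of orientations.

The Clifford relations give the following rules. Each monomial $e^{ijk}$ is a
symmetric involution of $W$. Two such monomials commute if they share exactly one
index, and anticommute if they share exactly two.

\begin{lemma}\label{commuting}
Let $T_1,\dots,T_r$, $r\geq2$, be monomials of degree $3$, any two of which share
exactly one index. There are non-zero real numbers $c_j$ such that $\sum_j c_jT_j$
has a non-zero kernel.
\end{lemma}

\begin{proof}
Take a common eigenvector $\eta$, so that $T_j\eta=\varepsilon_j\eta$ with
$\varepsilon_j=\pm1$. Set $c_j=\varepsilon_j$ for $j<r$ and $c_r=(1-r)\varepsilon_r$.
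\end{proof}

Let $B\subset\RR^3$ be the closed unit ball. For $x\in B$, consider the $2$-form
\[
\beta_x=2(e^{12}+e^{34})+x_1(e^{12}-e^{34})+x_2(e^{13}+e^{24})+x_3(e^{14}-e^{23}).
\]
It is non-degenerate on $\RR^4$, since
$\beta_x\wedge\beta_x=2(4-\|x\|^2)e^{1234}$.

\begin{lemma}\label{hopf}
Let $n\in\{5,6,7\}$ and let $(H_x)_{x\in B}$ be a continuous family of symmetric
endomorphisms of $W$ with $H_x=e^5\wedge\beta_x$ for $\|x\|=1$. Then $H_x$ has a
non-zero kernel for some $x$ with $\|x\|<1$.
\end{lemma}

\begin{proof}
The symmetric involution $\nu=e_1e_2e_3e_4$ splits $W$ into eigenspaces $W_\pm$.
They are exchanged by $e_1$, so both have dimension $4$. From
$e_1e_2\nu=-e_3e_4$, $e_1e_3\nu=e_2e_4$ and $e_1e_4\nu=-e_2e_3$ we get
\[
\beta_x=2e_1e_2(1-\nu)+(x_1e_1e_2+x_2e_1e_3+x_3e_1e_4)(1+\nu).
\]
Put $P_j=e_5e_1e_{j+1}$ for $j=1,2,3$. These are anticommuting symmetric involutions,
and they commute with $\nu$ and $e_5$. For $\|x\|=1$,
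\[
H_x|_{W_-}=4P_1,\qquad H_x|_{W_+}=2(x_1P_1+x_2P_2+x_3P_3).
\]
In particular, $H_x$ is invertible for $\|x\|=1$.

Now $e_5$ is an orthogonal complex structure on $W_+\cong\CC^2$. Being anticommuting
hermitian involutions of $\CC^2$, the $P_j$ are, up to sign, the Pauli matrices in a
suitable unitary basis. Thus the positive eigenline of $\sum_jx_jP_j$ defines the
usual diffeomorphism $S^2\to\CC P^1$, and these lines form the Hopf bundle, whose
Euler number is $\pm1$. On $W_-$ the positive eigenspace does not depend on $x$.
Hence the real vector bundle over $S^2=\partial B$ formed by the positive eigenspaces
of $H_x$ is the sum of the Hopf bundle and a trivial bundle. Its Stiefel--Whitney
class $w_2$ is non-zero.

If every $H_x$ were invertible, the positive eigenspaces would form a vector bundle
over $B$. That bundle would be trivial, a contradiction.
\end{proof}

\subsection{Linear algebra of 2-forms}

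The first lemma of this subsection is classical.

\begin{lemma}\label{planes}
Let $F\neq0$ be a real vector space and let $V\subset\Lambda^2F$ be a subspace such
that $\beta\wedge\beta=0$ for all $\beta\in V$. Then either $V\subset\theta\wedge F$
for some non-zero $\theta\in F$, or $V=\Lambda^2E$ for some $3$-dimensional
subspace $E\subset F$.
\end{lemma}

\begin{proof}
Each non-zero element of $V$ is decomposable and determines a plane in $F$.
By polarization, any two of these planes meet non-trivially. We may assume
$\dim V\geq2$; then $V$ contains $\theta\wedge a$ and $\theta\wedge b$ with
$\theta,a,b$ independent. Set $E=\la\theta,a,b\ra$. Suppose that the plane of some
$\gamma\in V$ does not contain $\theta$. It meets $\la\theta,a\ra$ and
$\la\theta,b\ra$ in different lines, so it lies in $E$, and $\theta\wedge a$,
$\theta\wedge b$, $\gamma$ span $\Lambda^2E$. The plane of any non-zero element of
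$V$ then meets every plane of $E$, and therefore lies in $E$.
\end{proof}

For an endomorphism $A$ of a euclidean space, write
$\omega_A(X,Y)=\la X,AY\ra-\la AX,Y\ra$.

\begin{lemma}\label{jordan}
Let $A$ be a nilpotent endomorphism of a real vector space $\fra$ of dimension
$m\geq2$, with a single Jordan block, and let $\omega$ be a non-zero $2$-form on
$\RR^m$. Then $\fra$ has a scalar product and an orthonormal basis in which
$\omega_A$ has the coefficients of $\omega$.
\end{lemma}

\begin{proof}
On the connected manifold of positive orthonormal bases $(u_1,\dots,u_m)$ of $\RR^m$,
each function $\omega(u_i,u_{i+1})$ is analytic and not identically zero. Choose a
basis at which none of them vanishes, and define
$A'u_j=\sum_{i<j}\omega(u_i,u_j)u_i$. Then $\omega_{A'}=\omega$, and $A'$ is nilpotent
with $(A')^{m-1}\neq0$. So there is an isomorphism $\RR^m\to\fra$ which conjugates
$A'$ to $A$. Use it to transport the standard scalar product and basis.
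\end{proof}

\section{Dirac operator of invariant spinors on nilpotent Lie groups}\label{sec:dirac}

Let $\rG$ be a simply connected nilpotent Lie group with Lie algebra $\frg$ and a
left-invariant metric. An orthonormal basis $(e_1,\dots,e_n)$ of $\frg$ identifies
spinors with maps $\rG\to W$, and the constant maps are the \emph{invariant} spinors.
They descend to any nilmanifold $\Gamma\backslash\rG$, endowed with the spin structure
given by this frame. The Dirac operator is $\sD=\sum_ie_i\nabla_{e_i}$, and on
$\frg^*$ we have $d\alpha(X,Y)=-\alpha([X,Y])$.

\begin{definition}
We say that $\frg$ \emph{admits harmonic spinors} if, for some left-invariant metric,
there is an invariant spinor $\eta\neq0$ with $\sD\eta=0$.
\end{definition}

The $3$-form $H=\sum_ie^i\wedge de^i$ does not depend on the orthonormal basis, since
\begin{equation}\label{H}
H(X,Y,Z)=-\la[X,Y],Z\ra-\la[Y,Z],X\ra-\la[Z,X],Y\ra .
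\end{equation}

\begin{proposition}\label{dirac}
Every invariant spinor $\phi$ satisfies $4\sD\phi=-H\phi$.
\end{proposition}

\begin{proof}
Put $c_{ijk}=\la[e_i,e_j],e_k\ra$. By the Koszul formula, the coefficients
$\Gamma_{ijk}=\la\nabla_{e_i}e_j,e_k\ra$ equal $\frac12(c_{ijk}-c_{jki}+c_{kij})$; they
are skew in $j,k$. As $\phi$ is constant,
$4\sD\phi=\sum_{i,j,k}\Gamma_{ijk}e_ie_je_k\phi$. The terms with a repeated index add
up to $-2\sum_{i,k}\Gamma_{iik}e_k\phi$, which vanishes because
$\sum_i\Gamma_{iik}=\tr\ad_{e_k}=0$. For $i<j<k$, the total coefficient of $e_ie_je_k$ is
\[
2(\Gamma_{ijk}+\Gamma_{jki}+\Gamma_{kij})=c_{ijk}+c_{jki}+c_{kij}=-H(e_i,e_j,e_k).
\qedhere
\]
\end{proof}

Thus $\frg$ admits harmonic spinors if and only if it has a basis for which the
symmetric endomorphism $H$ of $W$ is not invertible.

\section{Harmonic spinors on nilmanifolds}\label{sec:nil}

Throughout this section, $\frg$ is a real nilpotent Lie algebra of dimension $n$.

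\subsection{Central extensions of the Heisenberg algebra}

We call $\frg$ a \emph{central extension of $\rL_3$} if it has a central ideal $\frc$,
possibly zero, with $\frg/\frc\cong\rL_3$.

\begin{proposition}\label{obstruction}
The central extensions of $\rL_3$ are the algebras \eqref{list}. None of them admits
harmonic spinors.
\end{proposition}

\begin{proof}
Let $\frg$ be a central extension of $\rL_3$, with any metric. Choose an orthonormal
basis such that $e_4,\dots,e_n$ span $\frc$ and $e_3$ projects to the center of
$\frg/\frc$. Then
\begin{equation}\label{central}
de^1=de^2=0,\qquad de^3=\mu e^{12},\qquad
de^k\in\la e^{12},e^{13},e^{23}\ra\quad(k\geq4),
\end{equation}
with $\mu\neq0$. Therefore $H=\mu e^{123}+H'$, where each monomial of $H'$ shares exactly
two indices with $e^{123}$. So $H'$ anticommutes with $e^{123}$, and
\[
\|H\phi\|^2=\mu^2\|\phi\|^2+\|H'\phi\|^2
\]
for all $\phi\in W$. Hence $H$ is invertible.

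To identify $\frg$, add multiples of $e^3$ to the $e^k$, $k\geq4$, so that
$de^k\in\la e^{13},e^{23}\ra$. These differentials span a space of dimension $0$, $1$ or
$2$. Linear changes of $(e^1,e^2)$ and of $(e^4,\dots,e^n)$, and a rescaling of $e^3$,
then give the three families \eqref{list} respectively. Conversely, each of them has
structure equations of the form \eqref{central}, so it is a central extension of $\rL_3$.
\end{proof}

\subsection{Algebras with an exact 2-form of rank at least 4}

\begin{proposition}\label{rank4}
Suppose that $n\leq7$ and that $d\alpha\wedge d\alpha\neq0$ for some $\alpha\in\frg^*$.
Then $\frg$ admits harmonic spinors.
\end{proposition}

\begin{proof}
No $X\in\frg$ satisfies $\alpha=i(X)d\alpha$, because $i(X)d\alpha=-\alpha\circ\ad_X$ and
$\ad_X$ is nilpotent. The forms $i(X)d\alpha$ make up the annihilator of $\ker d\alpha$,
so there is $f_5\in\ker d\alpha$ with $\alpha(f_5)=1$. Consequently $d\alpha$ has the same
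rank on $\ker\alpha$ as on $\frg$, and it is non-degenerate on some $4$-dimensional
subspace $U\subset\ker\alpha$. In particular $n\geq5$. Let $f_6,\dots,f_n$ be a basis of a
complement of $U$ in $\ker\alpha$.

Sending a basis of $U$ to the matrix of $d\alpha|_U$ defines a principal
$\Sp(4,\RR)$-bundle over the non-degenerate $2$-forms on $\RR^4$. Since $B$ is
contractible, the map $x\mapsto\beta_x$ lifts. We obtain bases $(f_1,\dots,f_4)$ of $U$,
depending continuously on $x\in B$, in which $d\alpha|_U$ has the coefficients of
$\beta_x$. For every $x$, the basis dual to $(f_1,\dots,f_n)$ has $f^5=\alpha$.

Define weights by $w_1=\dots=w_4=2$, $w_5=4$, and $w_i=3$ for $i>5$. For $\|x\|<1$ put
$t=1-\|x\|$, and let $g_x$ be the metric for which the vectors $e_i=t^{w_i}f_i$ are
orthonormal. Its structure constants are
\[
de^k(e_i,e_j)=t^{w_i+w_j-w_k}\,df^k(f_i,f_j).
\]
The exponent is non-negative, and it is zero only if $i,j\leq4$ and $k=5$. Hence these
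functions extend continuously to $B$, and on $\partial B$ they reduce to $de^5=\beta_x$
and $de^k=0$ for $k\neq5$. Let $H_x$ be the endomorphism of $W$ defined by the $3$-form of
$g_x$ in the basis $(e_i)$. It extends continuously to $B$, with
$H_x=e^5\wedge\beta_x$ on $\partial B$. By Lemma \ref{hopf}, $H_x$ has a non-zero kernel
for some $x$ with $\|x\|<1$, and $g_x$ is the required metric.
\end{proof}

\subsection{Algebras whose exact 2-forms are decomposable}

\begin{proposition}\label{rank2}
Suppose that $d\alpha\wedge d\alpha=0$ for all $\alpha\in\frg^*$, and that $\frg$ is not a
central extension of $\rL_3$. Then $\frg$ admits harmonic spinors.
\end{proposition}

\begin{proof}
If $\frg$ is abelian then $H=0$. Otherwise we apply Lemma \ref{planes} to $V=d(\frg^*)$.

Suppose first that $V=\Lambda^2E$ with $\dim E=3$. The annihilator $\frc$ of $E$ is central,
and $\frg/\frc$ is a nilpotent algebra of dimension $3$ other than $\rL_3$. It is thus
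abelian, that is, $E\subset\ker d$. Given any non-zero $c_1,c_2,c_3$, we can therefore extend
a basis $(e^1,e^2,e^3)$ of $E$ to a basis of $\frg^*$ with
$de^4=c_1e^{23}$, $de^5=c_2e^{13}$, $de^6=c_3e^{12}$, and all other $e^i$ closed. Then
\[
H=c_1e^{234}+c_2e^{135}+c_3e^{126},
\]
and Lemma \ref{commuting} applies.

Suppose now that $V\subset\theta\wedge\frg^*$. Then $\fra=\ker\theta$ is an abelian
subalgebra of codimension $1$; as $\frg$ is nilpotent, it is an ideal. Take
$e_1\notin\fra$ and set $A=\ad_{e_1}|_\fra$. For any metric in which $e_1$ is a unit
vector orthogonal to $\fra$, formula \eqref{H} gives $H=e^1\wedge\omega_A$.
Split $\fra$ into Jordan blocks of $A$, declare them orthogonal, and let $s\geq1$ be the
number of blocks of size at least $2$. If $s=1$, that block has size at least $4$, since
otherwise $\frg$ would be $\rL_3\oplus\rA_k$ or $\rL_4\oplus\rA_k$.

By Lemma \ref{jordan}, we may prescribe any non-zero form as $\omega_A$ on each of the $s$
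blocks. If $s\geq2$ we prescribe a form of rank $2$ on each, and if $s=1$ a form of rank $4$.
In both cases, given any non-zero $c_1,\dots,c_r$, where $r=\max(s,2)$, we obtain a metric
with an orthonormal basis in which
\[
H=\sum_{j=1}^rc_j\,e^1\wedge e^{2j}\wedge e^{2j+1}.
\]
Lemma \ref{commuting} applies again.
\end{proof}

\subsection{Nilmanifolds of dimension at most 7}

\begin{theorem}\label{main}
For a real nilpotent Lie algebra $\frg$ of dimension at most $7$, the following are equivalent:
\begin{enumerate}
\item $\frg$ admits harmonic spinors;
\item $\frg$ is not a central extension of $\rL_3$;
\item $\frg$ is not isomorphic to $\rL_3\oplus\rA_k$, $\rL_4\oplus\rA_k$ or
$\rL_{5,5}\oplus\rA_k$ for any $k\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{obstruction} shows that (2) and (3) are equivalent and that (1) implies (2).
Propositions \ref{rank4} and \ref{rank2} show that (2) implies (1).
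\end{proof}

For non-abelian algebras, the constructions in Propositions \ref{rank4} and \ref{rank2} only
occur when $n\geq5$. So the theorem reads as follows in the dimensions considered in \cite{BMM}.

\begin{corollary}\label{lowdim}
Let $\frg$ be non-abelian and nilpotent.
\begin{enumerate}
\item If $n=4$, then $\frg$ does not admit harmonic spinors.
\item If $n=5$, then $\frg$ admits harmonic spinors if and only if it is none of
$\rL_3\oplus\rA_2$, $\rL_4\oplus\rA_1$, $\rL_{5,5}$.
\item If $n=6$, then $\frg$ admits harmonic spinors if and only if it is none of
$\rL_3\oplus\rA_3$, $\rL_4\oplus\rA_2$, $\rL_{5,5}\oplus\rA_1$. In particular, every
non-decomposable $\frg$ admits them.
\end{enumerate}
\end{corollary}

The algebras that remain in (2) are those called $\rL_{5,j}$, $j=1,2,3,4,6$, in \cite{BMM}.

\begin{remark}\label{correction}
The algebra $\rL_{5,5}\oplus\rA_1$ is missing from the exceptions in
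\cite[Theorem 6.10]{BMM}. The normal form used for it in \cite[Lemma 6.8]{BMM} has
\[
de^5=\lambda_{12;5}e^{12}+\lambda e^{23}+\mu_{14}e^{14},\qquad \mu_{14}\neq0,
\]
and the harmonic spinors are found at a value $\lambda\neq0$. But then
$de^5\wedge de^5=2\lambda\mu_{14}e^{1234}\neq0$, whereas by \eqref{central} every exact
$2$-form on $\rL_{5,5}\oplus\rA_1$ has square zero. Those metrics therefore belong to other Lie
algebras, which do admit harmonic spinors by Proposition \ref{rank4}. By Proposition
\ref{obstruction}, the entry for $\rL_{5,5}\oplus\rA_2$ in the last table of \cite{BMM}
should be changed as well.
\end{remark}

\begin{remark}
In dimension $5$ one can also say which metrics have harmonic spinors. In a suitable positive
orthonormal basis $\star H=ae^{12}+be^{34}$, so that $H=ae^{345}+be^{125}$ and
$H^2=a^2+b^2-2ab\,\nu$, with $\nu=e_1e_2e_3e_4$. The eigenvalues of $H^2$ are $(a\pm b)^2$.
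Hence a metric has non-zero invariant harmonic spinors if and only if
$\|{\star H}\wedge{\star H}\|=\|H\|^2$. This is an intrinsic version of the criterion in
\cite[Proposition 6.2]{BMM}.
\end{remark}

\begin{remark}
The hypothesis $n\leq7$ enters only through the equality $\dim W=8$ in Lemma \ref{hopf}.
Propositions \ref{obstruction} and \ref{rank2} hold in every dimension.
\end{remark}

\subsection{Balanced \texorpdfstring{$\Spin(7)$}{Spin(7)} structures on products with tori}

A positive spinor $\eta$ of length one on a Riemannian spin $8$-manifold defines a $\Spin(7)$
structure, and this structure is balanced if $\sD\eta=0$, see \cite{Ivanov} and
\cite[Theorem 1.1]{MM}.

\begin{corollary}
Let $\Gamma\backslash\rG$ be a nilmanifold of dimension $n\leq7$ whose Lie algebra is
non-abelian and is not one of \eqref{list}. Then $(\Gamma\backslash\rG)\times T^{8-n}$ has an
invariant $\Spin(7)$ structure which is balanced and not parallel.
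\end{corollary}

\begin{proof}
Take the product of a metric given by Theorem \ref{main} and a flat metric. The $3$-form $H$ is
unchanged. The spinor module of $\Cl_8$ is a sum of irreducible $\Cl_n$-modules, so $H$ has a
non-zero kernel on it. As $H$ exchanges positive and negative spinors, this kernel is the sum of
its positive and negative parts. These parts are exchanged by $e_8$, which anticommutes with $H$.
Hence there is a positive invariant harmonic spinor of length one. The structure it defines is not
parallel, since a parallel one would be Ricci-flat, and a non-abelian nilpotent Lie group has no
Ricci-flat left-invariant Riemannian metric \cite[Theorem 2.4]{Milnor}.
\end{proof}

\end{document}
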